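\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coroll}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MPo}{MPo}
\DeclareMathOperator{\dist}{dist}

\title[Mixed Poisson limit laws from factorial moments]{The exact range of the factorial moment method for mixed Poisson limit laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuba and Panholzer showed that factorial moments of the asymptotic form $\lambda_n^s\E(X^s)$ force a mixed Poisson limit law when $\lambda_n\to\rho$, and the limit law $X$ after scaling when $\lambda_n\to\infty$, provided that $X$ satisfies Carleman's condition. We determine all mixing distributions $X$ for which this theorem is true. The criterion is a logarithmic integral condition of Krein type. It does not depend on $\rho$, and it is the same for integer-valued as for real random variables. If it holds, both limit laws merge into one approximation valid for arbitrary $\lambda_n$. If it fails, the factorial moments determine no point probability of the limit, for any $\rho$. For distributions without gaps, including all those with a unimodal density, the criterion says exactly that $X$ is determined by its moments. In general this is not enough: the cube of a Poisson variable is a counterexample. For lacunary distributions we compute the exact threshold, which shows that the theorem covers moment sequences of arbitrarily fast growth.
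\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a non-negative random variable, not almost surely zero, whose moments $\mu_s=\E(X^s)$ are all finite. The \emph{mixed Poisson distribution} $\MPo(\rho X)$ with scale parameter $\rho>0$ is the law of a random variable $Y_\rho$ with
\[
\P\{Y_\rho=k\}=\frac{\rho^k}{k!}\E\big(X^ke^{-\rho X}\big),\qquad k\ge0.
\]
Its factorial moments are $\E(Y_\rho^{\underline s})=\rho^s\mu_s$, where $x^{\underline s}=x(x-1)\cdots(x-s+1)$. In particular, the power moments of $Y_1$ form the \emph{Stirling transform} of $(\mu_s)$,
\begin{equation}\label{eq:stirling}
b_s=\E(Y_1^s)=\sum_{k=0}^s\Stir sk\mu_k .
\end{equation}
Random variables $X_n$ have \emph{factorial moments of mixed Poisson type}, with scale parameters $\lambda_n>0$, if
\begin{equation}\label{eq:type}
\E\big(X_n^{\underline s}\big)=\lambda_n^s\,\mu_s\,(1+o(1)),\qquad n\to\infty,\quad\text{for each }s\ge1.
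\end{equation}
We ask for which $X$ this expansion alone decides the limit law of $X_n$.

\subsection{Motivation}
Kuba and Panholzer~\cite{KP} found the expansion~\eqref{eq:type} in urn models, random trees, lattice paths and random mappings. They derive the corresponding limit laws from one general theorem, \cite[Lemma~2]{KP}. It assumes Carleman's condition
\begin{equation}\label{eq:carleman}
\sum_{s\ge1}\mu_{2s}^{-1/(2s)}=\infty
\end{equation}
and concludes from~\eqref{eq:type} that, in distribution and with all moments,
\begin{itemize}
\item[(i)] $X_n/\lambda_n\to X$ if $\lambda_n\to\infty$;
\item[(ii)] $X_n\to Y_\rho$ if $\lambda_n\to\rho\in(0,\infty)$.
\end{itemize}
They also suggest~\cite[Remark~1]{KP} that a distance between $X_n$ and $Y_{\lambda_n}$ might unify the two cases. Banderier, Kuba and Wallner~\cite{BKW} applied the theorem to critical composition schemes, and Garza and Wang~\cite{GW} refined the resulting phase transition for the Chinese restaurant process by other methods. To our knowledge the general theorem has not been sharpened; its recent statement in~\cite[Lemma~1]{Kuba} still assumes Carleman's condition.

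For (i) it suffices that $X$ is determined by its moments, and one would like to have the whole theorem under this hypothesis. We prove that this is possible for mixing distributions without gaps (Theorem~\ref{thm:gap}) and impossible in general (Theorem~\ref{thm:cube}). Our main result, Theorem~\ref{thm:main}, gives the necessary and sufficient condition for arbitrary $X$, together with the unification of (i) and (ii).

The tools come from weighted polynomial approximation. Krein's logarithmic integral gives a classical sufficient condition for indeterminacy, which is not necessary; see the survey~\cite{Lin}. Logarithmic integrals over subsets of the line, and the harmonic measure of such subsets, were used by Benedicks (see~\cite[Chapter~VIII]{Koosis}), Pedersen~\cite{Pedersen}, and Borichev and Sodin~\cite{BS}. General density criteria for a given weight are due to de Branges~\cite{dB} and Poltoratski~\cite{Pol}, among others. Our problem requires in addition a criterion in terms of the mixing distribution, a comparison of different scales $\rho$, and a way to turn non-uniqueness on the real line into non-uniqueness on the integers.

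\subsection{Notation and terminology}
A finite positive measure with finite moments, or a random variable with that law, is \emph{determinate} if no other positive measure on $\R$ has the same moments. It is \emph{determinate on} a closed set if this holds among the measures on that set. We write $W_r$ for the Wasserstein distance of order $r\ge1$. The letters $c,C$ denote positive constants that may change from line to line.

We use two classical facts, see~\cite[Sections~2.4 and~2.5]{Akh}. Here $\sigma$ is a finite positive measure on $\R$ with finite moments, and $p$ runs through all complex polynomials.
\begin{itemize}
\item[(R1)] If $\sigma$ is indeterminate, then for each $\eps>0$ there is $C_\eps$ such that $|p(z)|\le C_\eps e^{\eps|z|}\|p\|_{L^2(\sigma)}$ for all $p$ and all $z\in\C$ (M.~Riesz).
\item[(R2)] If $z_0\in\C$ is not an atom of $\sigma$ and $|p(z_0)|\le C\|p\|_{L^2(\sigma)}$ for all $p$, then $\sigma$ is indeterminate.
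\end{itemize}

\subsection{Plan of the paper}
Section~\ref{sec:limit} contains the main theorem and two preparatory lemmas, and Section~\ref{sec:proof} its proof. In Section~\ref{sec:ex} we evaluate the criterion for several classes of mixing distributions. Section~\ref{sec:multi} treats random vectors.

\section{Factorial moments and limit laws}\label{sec:limit}

\subsection{The limit theorem}
The square root of a Poisson variable with large mean has fluctuations of order one. We therefore smooth $X$ on this scale and put
\[
\Phi(x)=\Phi_X(x)=-\log\E\exp\big(-(\sqrt X-\sqrt x)^2\big),\qquad x\ge0.
\]
This function is continuous and non-negative.

\begin{defi}
A set $A\subseteq[0,\infty)$ is \emph{admissible} if it is closed, unbounded, and a union of possibly overlapping closed intervals of a common length $\delta>0$. Its harmonic measure $\omega_A$ is the law of the point at which planar Brownian motion started at $-1$ first hits $A$. We say that $X$ satisfies condition \textup{(K)} if
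\begin{equation}\tag{K}
\int\Phi\,d\omega_A=\infty\qquad\text{for every admissible set }A.
\end{equation}
\end{defi}

For $A=[0,\infty)$ one obtains an integral of Krein's form,
\begin{equation}\label{eq:krein}
\int\Phi\,d\omega_{[0,\infty)}=\frac1\pi\int_0^\infty\frac{\Phi(x)}{\sqrt x\,(1+x)}\,dx .
\end{equation}

\begin{theorem}[Exact range of the factorial moment method]\label{thm:main}
The following statements are equivalent.
\begin{itemize}
\item[(a)] $X$ satisfies \textup{(K)}.
\item[(b)] For every sequence $\lambda_n>0$ and all real random variables $X_n$ satisfying~\eqref{eq:type},
\[
W_r(X_n,Y_{\lambda_n})=o(1+\lambda_n)\qquad\text{for every }r\ge1 .
\]
\item[(c)] For at least one $\rho>0$, every sequence of $\N_0$-valued random variables satisfying~\eqref{eq:type} with $\lambda_n=\rho$ converges in distribution to $Y_\rho$.
\item[(d)] $Y_\rho$ is determinate for every $\rho>0$.
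\item[(e)] The smallest eigenvalue of the Hankel matrix $(b_{i+j})_{0\le i,j\le m}$ of the Stirling transform~\eqref{eq:stirling} tends to zero as $m\to\infty$.
\end{itemize}
If they hold, then $X$ is determinate and~\eqref{eq:type} implies \textup{(i)} and \textup{(ii)}.

If they fail, then for every $\rho>0$ any real numbers $h_0,\dots,h_m$ extend to a bounded sequence $(h_k)_{k\ge0}$ such that, for all sufficiently small $|\eps|$,
\begin{equation}\label{eq:perturb}
(1+\eps h_k)\,\P\{Y_\rho=k\},\qquad k\ge0,
\end{equation}
is a probability mass function whose factorial moments are exactly $\rho^s\mu_s$.
\end{theorem}

\begin{remark}
Thus the method works at every scale or at none, and it does not help to know that $X_n$ is a counting variable. Criterion (a) uses only the distribution of $X$, and criterion (e) uses only its moments.
\end{remark}

\begin{remark}\label{rem:dist}
Suppose that (K) holds and that $X_n$ is integer-valued. Pass to subsequences along which $\lambda_n$ converges in $[0,\infty]$. Scheff\'e's lemma then shows that the total variation distance between $X_n$ and $Y_{\lambda_n}$ tends to zero if $\lambda_n$ is bounded. If $X$ has no atoms, P\'olya's theorem shows that their Kolmogorov distance tends to zero for arbitrary $\lambda_n$. No total variation statement is possible for $\lambda_n\to\infty$: the variables $X_n=2\lfloor Y_{\lambda_n}/2\rfloor$ satisfy~\eqref{eq:type}, whereas $\P\{Y_{\lambda_n}\text{ is odd}\}\to\frac12\P\{X>0\}$.
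\end{remark}

\subsection{Properties of the function $\Phi$}
From now on, $\nu$ is the law of $Y_1$ and $\nu_k=\P\{Y_1=k\}>0$.

\begin{lemma}\label{lem:phi}
For $x,y\ge0$ the following hold.
\begin{itemize}
\item[(a)] $\Phi(x)\le2\Phi(y)+2(\sqrt x-\sqrt y)^2$.
\item[(b)] $e^{-\Phi(x)}\le\P\{X\ge x/4\}+e^{-x/4}$. In particular, $\Phi(x)/\log x\to\infty$ as $x\to\infty$.
\item[(c)] For each $\rho>0$, the variable $\rho X$ satisfies \textup{(K)} if and only if $X$ does.
\item[(d)] $\nu_k\le e^{-\Phi(k)}$ for $k\ge0$. If $\Phi(x)+1\le x/4$ and $k\ge1$, then
\[
\nu_k\ge c\,k^{-1/2}\exp\big(-51\,\Phi(x)-8(k-x)^2/x\big),
\]
with an absolute constant $c$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $(\sqrt X-\sqrt x)^2\le2(\sqrt X-\sqrt y)^2+2(\sqrt x-\sqrt y)^2$ and Jensen's inequality. For (b), split the expectation at $X=x/4$ and recall that all moments of $X$ are finite.

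(c) Monotonicity and Jensen's inequality give
\[
\min(1,\rho)\,\Phi_X(x)\le\Phi_{\rho X}(\rho x)\le\max(1,\rho)\,\Phi_X(x).
\]
The set $\rho A$ is admissible together with $A$, and $\omega_{\rho A}$ is the dilation of the harmonic measure of $A$ seen from $-1/\rho$. By Harnack's inequality in the connected domain $\C\setminus A$, the latter measure lies between two positive multiples of $\omega_A$.

(d) For $k\ge1$ and $m>0$ put $I=m-k+k\log(k/m)$. The bounds $(k/e)^k\le k!\le e\sqrt k\,(k/e)^k$ and $2(1-v^{-1/2})\le\log v\le v-1$ give
\[
\frac{e^{-I}}{e\sqrt k}\le\frac{m^ke^{-m}}{k!}\le e^{-I},\qquad(\sqrt m-\sqrt k)^2\le I\le\frac{(k-m)^2}m .
\]
The upper bound for $\nu_k$ follows, the cases $k=0$ and $m=0$ being immediate. For the lower bound, the event $\{(\sqrt X-\sqrt x)^2\le\Phi(x)+1\}$ has probability at least $(1-e^{-1})e^{-\Phi(x)}$, by the definition of $\Phi$. On this event $x/4\le X\le9x/4$ and $(X-x)^2\le\frac{25}4x(\Phi(x)+1)$. Hence
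\[
(k-X)^2/X\le8(k-x)^2/x+50(\Phi(x)+1),
\]
and the claim follows.
\end{proof}

\subsection{Harmonic measure}

\begin{lemma}\label{lem:harm}
Let $A$ be admissible.
\begin{itemize}
\item[(a)] If $u$ is continuous and bounded below on $\C$, and harmonic on $\C\setminus A$, then $\int u\,d\omega_A\le u(-1)$.
\item[(b)] If $\int\Phi\,d\omega_A<\infty$, then $\log|p(-1)|\le\int\log|p|\,d\omega_A$ for every polynomial $p$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $Z_t$ be the Brownian motion and $\tau$ its hitting time of $A$, which is almost surely finite. For (a), stop the motion on leaving the members of a compact exhaustion of $\C\setminus A$ and apply Fatou's lemma.

(b) Lemma~\ref{lem:phi}(b) gives $\int\log(2+x)\,d\omega_A<\infty$. Let $\tau_R$ be the hitting time of the circle $|z|=R$, where $R\to\infty$ through values with $J=[R,R+\delta]\subseteq A$. The function
\[
H(z)=\log|z|-\frac1\delta\int_J\log|z-t|\,dt
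\]
is bounded and continuous on $|z|\ge\sqrt R$, and harmonic there outside $J$. We have $H\ge-\log3$ on $|z|=R$, while $H\le\log R+O(1)$ on $J$ and $H\le-\frac12\log R+O(1)$ on $|z|=\sqrt R$. By optional stopping, a motion started on $|z|=R$ reaches $J$ before the circle $|z|=\sqrt R$ with probability at least $\frac13-o(1)$. The strong Markov property therefore gives, for large $R$,
\[
\P\{\tau_R<\tau\}\le4\,\omega_A\big([\sqrt R,\infty)\big)=o(1/\log R).
\]
The function $v=\max(\log|p|,-M)$ is continuous and subharmonic, so
\[
v(-1)\le\E\big(v(Z_\tau)\mathbf 1_{\{\tau\le\tau_R\}}\big)+O(\log R)\,\P\{\tau_R<\tau\}.
\]
Let $R\to\infty$, using dominated convergence, and then $M\to\infty$, using monotone convergence.
\end{proof}

\section{The moment problem for mixed Poisson distributions}\label{sec:proof}

\subsection{Uniqueness on the real line}
The entire function in the next proof is of the kind that occurs in de Branges' theorem~\cite{dB}. The idea of obtaining it from finite extremal problems is due to Sodin and Yuditskii~\cite{SY}. We exploit the fact that its zeros are integers.

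\begin{prop}\label{prop:unique}
If $X$ satisfies \textup{(K)}, then $Y_1$ is determinate.
\end{prop}

\begin{proof}
Suppose that $Y_1$ is indeterminate. The numbers $w_k=e^{-\Phi(k)/4}$ decrease faster than any power of $k$, and $\nu_k\le w_k^4$. By (R1),
\[
|p(-1)|\le C_0\max_{k\ge0}w_k|p(k)|
\]
for all polynomials $p$ and some constant $C_0$.

Fix $n\ge1$ and consider the real polynomials of degree less than $n$. On this space the functionals $p\mapsto\pm C_0w_kp(k)$ tend to zero, so their convex hull is compact. By the separation theorem it contains $p\mapsto p(-1)$. Thus there is a finite set $S_n\subset\N_0$ with
\begin{equation}\label{eq:rep}
p(-1)=\sum_{k\in S_n}c_{n,k}\,p(k)\quad(\deg p<n),\qquad\sum_{k\in S_n}\frac{|c_{n,k}|}{w_k}\le C_0 .
\end{equation}
Choose such a representation with $|S_n|$ minimal. If $|S_n|>n$, the evaluations at the points of $S_n$ satisfy a linear relation. We could move the coefficients along it, in a direction in which the second sum in~\eqref{eq:rep} does not increase, until one of them vanishes. If $|S_n|<n$, the polynomial $\prod_{k\in S_n}(x-k)$ contradicts~\eqref{eq:rep}. Hence $|S_n|=n$, and~\eqref{eq:rep} is Lagrange's interpolation formula. For
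\[
B_n(z)=\prod_{k\in S_n}\Big(1-\frac{z+1}{k+1}\Big)
\]
we obtain
\[
\frac1{|B_n'(k)|}=(k+1)|c_{n,k}|\le C_0(k+1)w_k\quad(k\in S_n),\qquad\frac1{B_n(z)}=\sum_{k\in S_n}\frac1{B_n'(k)(z-k)} .
\]
Since $\sum_k(k+1)w_k<\infty$, it follows that, uniformly in $n$,
\begin{equation}\label{eq:lower1}
|B_n(z)|\ge c\,\dist(z,\Z),\qquad\sum_{l\in S_n}\frac1{l+1}=\Big(\frac1{B_n}\Big)'(-1)\le C .
\end{equation}
Splitting the sum at $l=2k+1$ gives $\sum_{l\in S_n\setminus\{k\}}|l-k|^{-1}\le2\log(k+1)+C$. For $k\in S_n$ and $y\in[-1,1]$ we use $1-v\ge e^{-2v}$, $0\le v\le\frac12$, on the factors with $|l-k|\ge2$ and get
\begin{equation}\label{eq:lower2}
|B_n(k+y)|=|yB_n'(k)|\prod_{l\in S_n\setminus\{k\}}\Big|1-\frac y{l-k}\Big|\ge\frac{c\,|y|(1-|y|)^2}{(k+1)^5\,w_k}.
\end{equation}

By~\eqref{eq:lower1} we have $|B_n(z)|\le e^{C|z+1|}$. Along a subsequence, $B_n$ therefore converges locally uniformly to an entire function $B$ with $B(-1)=1$. By Hurwitz's theorem the zeros of $B$ form a set $S\subseteq\N_0$, and along the subsequence each integer $k$ eventually belongs to $S_n$ if $k\in S$, and eventually does not if $k\notin S$. The set $S$ is infinite. Otherwise~\eqref{eq:rep}, applied to $p(x)=\prod_{k\in S}(x-k)$, would give
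\[
0<|p(-1)|\le C_0\max_{k\in S_n\setminus S}w_k|p(k)|\longrightarrow0 .
\]
The first bound in~\eqref{eq:lower1} passes to $B$, and so does~\eqref{eq:lower2} for $k\in S$.

Now put
\[
A=\bigcup_{k\in S}[k,k+1],\qquad u(z)=\int_0^1\log|B(z-t)|\,dt .
\]
The set $A$ is admissible. Locally, $\log|B|$ is a harmonic function plus finitely many terms $\log|z-k|$, so $u$ is continuous on $\C$ and harmonic outside $A$. It is bounded below by~\eqref{eq:lower1}. For $k\in S$ and $x\in[k,k+1]$, the bound~\eqref{eq:lower2} and Lemma~\ref{lem:phi}(a),(b) give
\[
u(x)\ge\tfrac14\Phi(k)-5\log(k+1)-C\ge\tfrac18\Phi(k)-C\ge\tfrac1{16}\Phi(x)-C .
\]
Lemma~\ref{lem:harm}(a) now shows that $\int\Phi\,d\omega_A<\infty$, so (K) fails.
\end{proof}

\subsection{Non-uniqueness on the integers}
For $\kappa>0$ we write
\[
\|p\|_\kappa=\sup_{x\ge0}e^{-\kappa\Phi(x)}|p(x)|.
\]
Condition (K) is insensitive to constant factors in $\Phi$. This is why the next bound holds for every $\kappa$, and why crude constants suffice afterwards.

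\begin{lemma}\label{lem:growth}
Suppose that \textup{(K)} fails. For all $\kappa,\eps>0$ there is $C$ such that $|p(z)|\le Ce^{\eps\sqrt{|z|}}\|p\|_\kappa$ for all polynomials $p$ and all $z\in\C$.
\end{lemma}

\begin{proof}
Put $v(t)=e^{-\kappa\Phi(t^2)}$, $t\in\R$. Let $q(t)=p_0(t^2)+tp_1(t^2)$ be a polynomial with $v|q|\le1$ on $\R$. For $x\ge0$ we then have $|p_0(x)|\le e^{\kappa\Phi(x)}$ and $|xp_1(x)|\le\sqrt x\,e^{\kappa\Phi(x)}$. Lemma~\ref{lem:harm}(b), applied to $p_0(x)$ and $xp_1(x)$, bounds $|p_0(-1)|$ and $|p_1(-1)|$ by a constant. Hence $|q(i)|\le C\sup_\R v|q|$ for every polynomial $q$.

The functions $vq$ belong to $C_0(\R)$. By the Hahn--Banach theorem there is a finite complex measure $\chi$ with $q(i)=\int vq\,d\chi$ for all $q$. The positive measure $\sigma=v^2|\chi|$ has finite moments, and
\[
|q(i)|\le C\|q\|_{L^2(\sigma)},\qquad\|q\|_{L^2(\sigma)}\le C\sup_\R v|q| .
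\]
By (R2) it is indeterminate. Now apply (R1) to $q(t)=p(t^2)$.
\end{proof}

The passage from the half-line to a discrete set rests on an interpolation estimate.

\begin{lemma}\label{lem:interp}
Let $t,\Delta>0$ and $n\ge1$ satisfy $(n+1)\Delta\le t/2$. For $|j|\le n$ let $t_j=t+\Delta(j+\theta_j)$, where $0\le\theta_j\le1$ and $|\theta_i-\theta_j|\le\frac12$. Then every real polynomial $f$ satisfies
\[
|f(t)|\le(2n+1)^4\sum_{|j|\le n}e^{-j^2/(2n)}|f(t_j)|+4^{-n}\max_{|z|\le3t}|f(z)| .
\]
\end{lemma}

\begin{proof}
We interpolate $f$ at the nodes $t_j$. We have $|t-t_i|\le\Delta(|i|+1)$ and $|t_j-t_i|\ge\Delta(|i-j|-\frac12)$, and also $\prod_{d=1}^m(d-\frac12)\ge m!/(2m+1)$. The Lagrange coefficients thus satisfy
\[
\prod_{i\ne j}\Big|\frac{t-t_i}{t_j-t_i}\Big|\le\frac{(2n+1)^2\,(n+1)!^2}{(n+j)!\,(n-j)!}\le(2n+1)^4\prod_{d=1}^{|j|}\Big(1-\frac{|j|}{n+d}\Big),
\]
and the last product is at most $e^{-j^2/(2n)}$. The remainder is $\frac{f^{(2n+1)}(\xi)}{(2n+1)!}\prod_j(t-t_j)$ for some $\xi\in[t/2,3t/2]$. Cauchy's estimate on the circle $|z-\xi|=t$, together with $|t-t_j|\le t/2$, bounds it by $2^{-2n-1}\max_{|z|\le3t}|f(z)|$.
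\end{proof}

\begin{lemma}\label{lem:closure}
Suppose that \textup{(K)} fails, and let $\sigma$ be a probability measure on $[0,\infty)$ with finite moments. Assume that there are $\kappa,c,C>0$ such that, for all large $x$, the support of $\sigma$ has at least $c\sqrt x$ points in $[x/4,9x/4]$, and all real polynomials $p$ satisfy
\begin{equation}\label{eq:sample}
e^{-\kappa\Phi(x)}|p(x)|\le C\int_{[x/4,\infty)}|p|\,d\sigma+Ce^{-c\sqrt x}\max_{|z|\le9x}|p(z)| .
\end{equation}
Then the closure of the real polynomials in $L^1(\sigma)$ contains no non-zero function with bounded support.
\end{lemma}

\begin{proof}
Let $p_m\to g$ in $L^1(\sigma)$, where $g=0$ on $[R,\infty)$. It suffices to show that $\|p_m\|_\kappa\to0$, since then $p_m\to0$ pointwise. If this is false, then along a subsequence the polynomials $q_m=p_m/\|p_m\|_\kappa$ satisfy
\[
\|q_m\|_\kappa=1,\qquad\int_{[R,\infty)}|q_m|\,d\sigma\to0 .
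\]
By Lemma~\ref{lem:growth} and Montel's theorem we may assume that $q_m$ converges locally uniformly to an entire function $f$, with $|f(z)|\le C_\eps e^{\eps\sqrt{|z|}}$ for every $\eps>0$. By Fatou's lemma, $f$ vanishes at all points of the support of $\sigma$ beyond $R$. By Jensen's formula, a non-zero function of this growth has only $o(\sqrt x)$ zeros in $|z|\le9x/4$. Hence $f\equiv0$.

Lemma~\ref{lem:growth} with $\eps=c/6$ provides $R'\ge4R$ such that, for $x\ge R'$ and all $m$, inequality~\eqref{eq:sample} holds for $q_m$ with last term at most $\frac12$. Its first term on the right tends to zero uniformly in $x\ge R'$, and $q_m\to0$ uniformly on $[0,R']$. Thus $\limsup\|q_m\|_\kappa\le\frac12$, a contradiction.
\end{proof}

\begin{prop}\label{prop:nonunique}
If \textup{(K)} fails, then any real numbers $h_0,\dots,h_m$ extend to a bounded real sequence with $\sum_kh_k\nu_kp(k)=0$ for every polynomial $p$.
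\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:closure} to $\sigma=\nu$, whose support is $\N_0$, with $\kappa=52$. Let $x$ be large. If $\Phi(x)+1>x/4$, the left side of~\eqref{eq:sample} is bounded by the last term alone. Otherwise we use Lemma~\ref{lem:interp} with $t=x$, $\Delta=1$, $n=\lfloor x/32\rfloor$ and the nodes $k=\lceil x\rceil+j$. Since
\[
\frac{8(k-x)^2}x\le\frac{16j^2+16}x\le\frac{j^2}{2n}+1,
\]
Lemma~\ref{lem:phi}(d) gives $e^{-j^2/(2n)}\le C\sqrt x\,e^{51\Phi(x)}\nu_k$. Therefore
\[
|p(x)|\le Cx^{9/2}e^{51\Phi(x)}\sum_{k\ge x/2}\nu_k|p(k)|+4^{-n}\max_{|z|\le3x}|p(z)| .
\]
As $x^{9/2}\le e^{\Phi(x)}$ for large $x$, this proves~\eqref{eq:sample}.

Let $\mathcal P$ be the closure of the polynomials in the real space $L^1(\nu)$. By Lemma~\ref{lem:closure}, the finite-dimensional space of functions supported on $\{0,\dots,m\}$ embeds in $L^1(\nu)/\mathcal P$. The functional $g\mapsto\sum_{k\le m}h_k\nu_kg(k)$ on this space thus extends to a bounded functional on $L^1(\nu)$ that vanishes on $\mathcal P$. The extension is represented by the required bounded sequence.
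\end{proof}

\subsection{The method of moments}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:phi}(c), both propositions may be applied to $\rho X$ in place of $X$. Proposition~\ref{prop:unique} shows that (a) implies (d). If (a) fails, Proposition~\ref{prop:nonunique} gives the distributions~\eqref{eq:perturb}. A constant sequence $X_n$ with such a distribution, where $\eps h_0\ne0$, violates (c). So (c) implies (a). Clearly (b) implies (c).

Assume (d). We first show that $X$ is determinate. For a polynomial $p(x)=\sum_sc_sx^{\underline s}$ put $f(x)=\sum_sc_sx^s$. Then
\[
f(X)=\E\big(p(Y_1)\mid X\big),\qquad p(-1)=\sum_sc_s(-1)^ss!=\int_0^\infty f(-t)e^{-t}\,dt .
\]
If $X$ were indeterminate, (R1) with $\eps=\frac12$ would give
\[
|p(-1)|^2\le C\,\E|f(X)|^2\le C\,\E|p(Y_1)|^2,
\]
and $Y_1$ would be indeterminate by (R2).

To prove (b) we may pass to a subsequence with $\lambda_n\to\rho\in[0,\infty]$. By~\eqref{eq:type},
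\[
\E(X_n^s)=\sum_{k=1}^s\Stir sk\lambda_n^k\mu_k(1+o(1)),\qquad s\ge1.
\]
Hence the moments of $X_n/(1+\lambda_n)$ converge to those of $0$, $Y_\rho/(1+\rho)$ or $X$, according as $\rho=0$, $0<\rho<\infty$ or $\rho=\infty$. Each of these limits is determinate, so the Fr\'echet--Shohat theorem gives convergence in distribution. This proves (i) and (ii). Since all even moments are bounded, the convergence also holds in every $W_r$. The same argument applies to $Y_{\lambda_n}/(1+\lambda_n)$, with the same limit, and the triangle inequality gives (b).

Finally, Berg, Chen and Ismail~\cite{BCI} proved that a measure with infinite support is determinate if and only if the smallest eigenvalues of its Hankel matrices tend to zero. So (e) says that $Y_1$ is determinate. This follows from (d), and it implies (c) with $\rho=1$.
\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{Mixing distributions without gaps}
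We say that $X$ has \emph{no gaps} if there is $L\ge1$ such that
\begin{equation}\label{eq:gap}
\P\{t\le\sqrt X\le t+L\}\ge\P\{\sqrt X\ge Lt\}^L\qquad\text{for all large }t .
\end{equation}
For these distributions Carleman's condition can simply be deleted from the theorem of Kuba and Panholzer.

\begin{theorem}\label{thm:gap}
If $X$ has no gaps, then the equivalent statements of Theorem~\ref{thm:main} hold if and only if $X$ is determinate on $[0,\infty)$. This applies in particular if $X$ has an eventually non-increasing density, or is integer-valued with an eventually non-increasing mass function.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, (K) implies that $X$ is determinate. Suppose that (K) fails. Then $X$ is unbounded, since otherwise every $Y_\rho$ has a finite moment generating function and is determinate. We apply Lemma~\ref{lem:closure} to the law $\sigma$ of $9L^2X$.

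For large $x$ put $t=\sqrt x$, $\Delta=6L^2$ and $n=\lfloor t/(2\Delta)\rfloor-1$. The intervals
\[
J_j=[t+j\Delta,\,t+(j+\tfrac12)\Delta],\qquad|j|\le n,
\]
are disjoint and lie in $[t/2,3t/2]$. By~\eqref{eq:gap},
\[
\P\{3L\sqrt X\in J_j\}\ge\P\{\sqrt X\ge(t+j\Delta)/3\}^L\ge\gamma,\qquad\gamma:=\P\{X\ge x/4\}^L>0 .
\]
In particular, the support of $\sigma$ has at least $2n+1$ points in $[x/4,9x/4]$. Given $p$, let $f(y)=p(y^2)$ and let $t_j$ minimise $|f|$ on $J_j$. Then $\gamma\sum_j|f(t_j)|\le\int_{[x/4,\infty)}|p|\,d\sigma$, and Lemma~\ref{lem:interp} gives
\[
\gamma\,|p(x)|\le x^2\int_{[x/4,\infty)}|p|\,d\sigma+4^{-n}\max_{|z|\le9x}|p(z)| .
\]
By Lemma~\ref{lem:phi}(b) we have $e^{-L\Phi(x)}\le2^L(\gamma+e^{-Lx/4})$ and $x^2\le e^{\Phi(x)}$. So~\eqref{eq:sample} holds with $\kappa=L+1$.

The polynomials are therefore not dense in $L^1(\sigma)$, and some bounded real function $h\ne0$ is orthogonal to all of them. For small $\eps\ne0$, the measure $(1+\eps h)\sigma$ is a second distribution on $[0,\infty)$ with the moments of $\sigma$. Hence $X$ is indeterminate on $[0,\infty)$.

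Finally, let $X$ have an eventually non-increasing density $g$. The Cauchy--Schwarz inequality gives $\int\sqrt g<\infty$. For large $t$ and $y=(t+1)^2$ we get
\[
\P\{\sqrt X\ge2t\}\le\sqrt{g(y)}\int_y^\infty\sqrt g\le\sqrt{g(y)}\le\P\{t\le\sqrt X\le t+1\}^{1/2},
\]
so~\eqref{eq:gap} holds with $L=2$. For a mass function, use sums and $y=\lceil t^2\rceil$.
\end{proof}

\subsection{Powers of a Poisson variable}
The next example is a variant of the Neyman Type~A distribution. A related phenomenon was found by Berg~\cite{Berg}, who showed that convolution can destroy determinacy.

\begin{theorem}\label{thm:cube}
Let $N$ be Poisson distributed with mean one, and let $X=N^\beta$ with $2<\beta<4$. Then $X$ is determinate but does not satisfy \textup{(K)}. Thus~\eqref{eq:type} implies \textup{(i)}, but for no $\rho>0$ does it imply \textup{(ii)}, even for $\N_0$-valued random variables.
\end{theorem}

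\begin{remark}
The atoms of $\sqrt X$ near $t$ are $O(t^{1-2/\beta})$ apart, and $\P\{N=j\}\sim\P\{N\ge j\}$. Taking $\beta$ close to $2$ shows that Theorem~\ref{thm:gap} becomes false if the window $[t,t+L]$ in~\eqref{eq:gap} is enlarged to $[t,t+t^\eps]$, for any $\eps>0$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
The polynomial $p_n(x)=x\prod_{j=1}^n(1-x/j^\beta)$ has $|p_n(-1)|\ge1$ and vanishes at $m^\beta$ for $0\le m\le n$. For $m>n$,
\[
|p_n(m^\beta)|\le m^\beta(m^n/n!)^\beta\le m^\beta e^{\beta m}.
\]
So $\E(p_n(X)^2)\le\sum_{m>n}m^{2\beta}e^{2\beta m}/m!\to0$, and $X$ is determinate by (R1). On the other hand, keeping only the atom $N=j=\lfloor x^{1/\beta}\rfloor$ gives
\[
\Phi(x)\le1+\log j!+(\sqrt x-j^{\beta/2})^2=O\big(x^{1/\beta}\log x+x^{1-2/\beta}\big).
\]
Both exponents are less than $\frac12$, so the integral~\eqref{eq:krein} is finite.
\end{proof}

\subsection{Growth of the moments}
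Carleman's condition for the half-line, which is weaker than~\eqref{eq:carleman}, gives a quick test for (K). The moment estimate in the proof is taken from~\cite[Lemma~1]{KP}.

\begin{coroll}\label{cor:carleman}
If $\sum_{s\ge1}\mu_s^{-1/(2s)}=\infty$, then $X$ satisfies \textup{(K)}.
\end{coroll}

\begin{proof}
For $k\in\N_0$ we have $k^s\le(2s)^s+2^sk^{\underline s}$. Hence $b_s^{-1/(2s)}\ge\frac12\min(s^{-1/2},\mu_s^{-1/(2s)})$. The minimum is non-increasing in $s$. If it were summable, it would be $o(1/s)$, and so eventually equal to $\mu_s^{-1/(2s)}$, contrary to the assumption. Thus $Y_1$ satisfies Carleman's condition for the half-line and is determinate on $[0,\infty)$. This gives statement (c) of Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Weibull mixing distributions, with $\mu_s=\Gamma(1+\gamma s)$, arise in diminishing urns~\cite[Section~3.2]{KP}. Condition~\eqref{eq:carleman} holds for $\gamma\le1$, and Corollary~\ref{cor:carleman} applies for $\gamma\le2$. Since $\Phi(x)\le1-\log\P\{x\le X\le x+1\}=O(x^{1/\gamma})$, the integral~\eqref{eq:krein} is finite for $\gamma>2$. So (K) holds exactly for $\gamma\le2$, the range stated in~\cite{KP}.
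\end{example}

\subsection{Lacunary mixing distributions}
For very sparse distributions the sets $A\ne[0,\infty)$ are decisive, and condition (K) can be evaluated exactly.

\begin{theorem}\label{thm:lacunary}
Let $2\le x_1<x_2<\cdots$ satisfy $\sum_j\log x_j/\log x_{j+1}<\infty$, and let $0<a_1\le a_2\le\cdots$ tend to infinity. Let $X$ take the values $x_j$ with probabilities proportional to $x_j^{-a_j}$. Then $X$ satisfies \textup{(K)} if and only if
\[
\sum_{j\ge1}\frac{a_j}{3^j}=\infty .
\]
\end{theorem}

\begin{remark}
For $a_j=3^j$ we have $\mu_s\ge x_j$ whenever $s>3^j$, and the $x_j$ may increase as fast as we please. So for every sequence $(M_s)$ there is an $X$ that satisfies (K) and has $\mu_s\ge M_s$ for all $s\ge4$. No growth condition on the moments is necessary for the limit theorem.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:lacunary}]
Put $\ell_j=\log x_j$. These numbers grow faster than any geometric sequence. Throughout, $j$ is large, and $\eta_j$ denotes a positive summable sequence.

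Suppose first that $\sum3^{-j}a_j<\infty$. Let $A$ be the union of the intervals $I_j=[x_j,x_j+\sqrt{x_j}]$, from an index on beyond which they are disjoint. Put $m_j=\ell_j\,\omega_A(I_j)$ and $T_j=\sum_{i\ge j}m_i$. Let $u_j(z)$ be the average of $\log|1-z/\zeta|$ over $\zeta\in I_j$. Then $u_j(-1)\le1/x_j$, and
\[
u_j\ge\begin{cases}-x_j^{-1/2}&\text{on }I_i,\ i<j,\\-\frac12\ell_j-C&\text{on }I_j,\\\ell_i-\ell_j-C&\text{on }I_i,\ i>j.\end{cases}
\]
Lemma~\ref{lem:harm}(a) gives
\[
(1-\eta_j)T_{j+1}\le(\tfrac12+\eta_j)m_j+2x_j^{-1/2}.
\]
In particular $T_j$ is finite. Substituting $m_j=T_j-T_{j+1}$ yields $3T_{j+1}\le(1+2\eta_j)T_j+4x_j^{-1/2}$, and hence $T_j=O(3^{-j})$. Since $\Phi\le a_j\ell_j+C$ on $I_j$, we obtain $\int\Phi\,d\omega_A\le\sum_ja_jT_j+C<\infty$. So (K) fails.

Conversely, let $\int\Phi\,d\omega_A<\infty$ for some admissible $A$. This time put
\[
d_j=\sqrt{\ell_jx_{j-1}},\qquad I_j=\{x:|\sqrt x-\sqrt{x_j}|\le d_j\}\subseteq[x_j/2,2x_j],
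\]
and define $m_j$ and $T_j$ as before. They are finite by Lemma~\ref{lem:phi}(b). We claim that
\begin{equation}\label{eq:off}
\Phi(x)\ge c\,x_j\log(x/x_j)\qquad\text{for }x>2x_j,\quad x\notin\bigcup_{i>j}I_i .
\end{equation}
Indeed, $\Phi(x)\ge\min_i(\sqrt x-\sqrt{x_i})^2$. If $x>2x_i$, the square is at least $cx\ge cx_j\log(x/x_j)$. Otherwise $i>j$, and the square is at least $d_i^2\ge x_j\log(x/x_j)$.

Apply Lemma~\ref{lem:harm}(b) to $p(x)=1-x/x_j$. We have $\log|p|\le0$ on $[0,2x_j]$ and $\log|p|\le\ell_i$ on $I_i$ for $i>j$. On $I_j$,
\[
\log|p|\le\log\big(3d_j/\sqrt{x_j}\big)=-(\tfrac12-\eta_j)\ell_j .
\]
By~\eqref{eq:off}, the remaining points contribute at most $Cx_j^{-1}\int_{x>2x_j}\Phi\,d\omega_A=o(1/x_j)$. This is smaller than $\log|p(-1)|=\log(1+1/x_j)$. Hence $(\frac12-\eta_j)m_j<T_{j+1}$. It follows that $T_{j+1}>0$ and $3T_{j+1}\ge(1-2\eta_j)T_j$, so that $T_j\ge c\,3^{-j}$.

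Put $a_j'=\min(a_j,3^j)$. On $I_j$, Lemma~\ref{lem:phi}(b) gives $e^{-\Phi}\le Cx_j^{-a_j}+e^{-x_j/8}$, and thus $\Phi\ge a_j'\ell_j-C$. Therefore $\sum a_j'm_j<\infty$. As $a_j'$ is non-decreasing, summation by parts gives $\sum(a_j'-a_{j-1}')T_j<\infty$, and so $\sum(a_j'-a_{j-1}')3^{-j}<\infty$. A second summation by parts gives $\sum3^{-j}a_j'<\infty$. This forces $a_j'=a_j$ eventually, and $\sum3^{-j}a_j<\infty$.
\end{proof}

\section{Multivariate mixed Poisson distributions}\label{sec:multi}
The limit theorem carries over to the random vectors of~\cite[Section~6]{KP}, and different coordinates may be in different phases.

\begin{coroll}
Let each component of the non-negative vector $(X^{(1)},\dots,X^{(m)})$ satisfy \textup{(K)}. Let $\lambda_{n,i}>0$ be arbitrary, and assume that for all $s_1,\dots,s_m\ge0$,
\[
\E\Big(\prod_{i=1}^m(X_n^{(i)})^{\underline{s_i}}\Big)=\prod_{i=1}^m\lambda_{n,i}^{s_i}\cdot\Big(\E\prod_{i=1}^m(X^{(i)})^{s_i}+o(1)\Big).
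\]
Given the mixing vector, let $Y_n^{(1)},\dots,Y_n^{(m)}$ be independent Poisson variables with means $\lambda_{n,i}X^{(i)}$. Then, for every $r\ge1$,
\[
W_r\bigg(\Big(\frac{X_n^{(i)}}{1+\lambda_{n,i}}\Big)_{i\le m},\Big(\frac{Y_n^{(i)}}{1+\lambda_{n,i}}\Big)_{i\le m}\bigg)\longrightarrow0 .
\]
\end{coroll}

\begin{proof}
Pass to a subsequence with $\lambda_{n,i}\to\rho_i\in[0,\infty]$ for all $i$. The mixed moments of both vectors converge to those of one limit vector. Its $i$-th component is $0$ if $\rho_i=0$ and $X^{(i)}$ if $\rho_i=\infty$. The other components are conditionally independent Poisson variables with means $\rho_iX^{(i)}$, divided by $1+\rho_i$. All marginals are determinate by Theorem~\ref{thm:main}. By Petersen's theorem~\cite{Petersen}, a distribution on $\R^m$ with determinate marginals is determined by its mixed moments. We conclude as in the proof of Theorem~\ref{thm:main}.
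\end{proof}

\end{document}
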